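\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb C}
\newcommand{\pcd}{\mathrm P(\cc^d)}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\X}{\mathsf X}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
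\DeclareMathOperator{\Leb}{Leb}
\begin{document}

\title{Invariant varieties of randomized quantum trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under repeated indirect measurement, the state of a quantum system follows a Markov chain called a quantum trajectory. For a randomized measurement basis, Benoist, Lill and Vogel proved that the invariant measure is equivalent to the uniform one if the channel is multiplicatively primitive and the Kraus operators are almost surely invertible. We describe the invariant measure without either assumption. Every irreducible channel has a smallest invariant projective variety. For a randomization equivalent to the Haar measure, the invariant measure is equivalent to the volume of this variety, and on it the chain converges exponentially fast in total variation, up to the period. Necessary and sufficient conditions for $\varphi$-irreducibility follow. We also answer the three questions raised by those authors. Multiplicative primitivity is not necessary for irreducibility with respect to the uniform measure, it is equivalent to primitivity exactly in dimensions at most $3$, and some nontrivial channels have an explicit invariant density.
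\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

When a quantum system interacts with a sequence of probes which are then measured, its state conditioned on the outcomes is a Markov chain, known as a quantum trajectory. Maassen and K\"ummerer \cite{MK06} found the condition under which this chain purifies. Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP19} showed that purification, together with irreducibility of the average evolution $\Phi$, gives a unique invariant measure $\nu_\inv$ and exponential convergence in Wasserstein distance. One cannot expect much more in general, because the chain need not be $\varphi$-irreducible, see \cite[Section~8]{BFP23}. For finite Kraus families, a criterion for convergence in total variation based on products of rank one was recently given in \cite{ZYZCW26}.

\medskip
Benoist, Lill and Vogel \cite{BLV26} studied trajectories in which the basis measured on each probe is random. They proved that a non-singular randomization forces purification. To compare $\nu_\inv$ with the uniform measure $\nu_\unif$, they introduced a condition on $\Phi$ called multiplicative primitivity. Under this condition, and for a randomization dominating the Haar measure, their Theorem~3.5 gives $\nu_\unif$-irreducibility. Their Theorem~3.6 gives $\nu_\inv\sim\nu_\unif$ if in addition the Kraus operators are almost surely invertible. They asked whether multiplicative primitivity is necessary, whether it differs from primitivity in dimension $d\geq3$, and whether the invariant density can be computed for some nontrivial channel.

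\medskip
We treat all irreducible channels. Our first result, Theorem~\ref{thm:variety}, attaches to such a channel a projective variety $\X$, the smallest one preserved by all linear combinations of the Kraus operators. From any of its points, the states reachable in $d^2$ steps are dense in a component of $\X$. The number $d^2$ is optimal to leading order.

Our second result, Theorem~\ref{thm:main}, shows that the volume of $\X$ is the right reference measure. For a randomization equivalent to the Haar measure, $\nu_\inv$ is equivalent to this volume, with no assumption of primitivity or invertibility. As soon as the randomization has an absolutely continuous part, the chain on $\X$ converges in total variation, uniformly and exponentially fast, up to the period. In \cite{BLV26} convergence in total variation is noted only under multiplicative primitivity, and without a rate.

Our third result consists of two exact criteria, one for $\nu_\unif$-irreducibility (Theorem~\ref{thm:unif}) and one for $\varphi$-irreducibility with some $\varphi$ (Theorem~\ref{thm:phi}). We call the first criterion dense primitivity. By Theorem~\ref{thm:compare}, it coincides with both primitivity and multiplicative primitivity for $d\leq3$, and lies strictly between them for every $d\geq4$. This settles the first two questions of \cite{BLV26}. Proposition~\ref{prop:explicit} answers the third.

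\medskip
Several ideas come from elsewhere. Restricting a polynomial Markov chain to the Zariski closure of the orbit of an attracting point goes back to Mokkadem \cite{Mok90}, see also \cite{BFS11}. Here such a point has to be constructed. We use proximal matrices for this, as is customary for products of invertible random matrices \cite{GLP16}. Measuring reachable sets by ranks of differentials is standard in control theory \cite{JS90}. Higher integrability of images of measures under analytic maps is studied in \cite{GHS22}.

\medskip
Section~\ref{sec:setup} fixes the notation and Section~\ref{sec:main} contains the statements. Section~\ref{sec:dense} compares the notions of primitivity. The remaining proofs are in Section~\ref{sec:proofs}, and the examples are in Section~\ref{sec:xpl}. Appendix~\ref{app} lists the known results that we use.

\section{Setup and assumptions}\label{sec:setup}

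We keep the setting of \cite{BLV26}. Let $d\geq2$ and let $\Phi(M)=\sum_{i=1}^kv_i^*Mv_i$ be a quantum channel on $M_d(\cc)$, so that $\Phi(\id)=\id$. Its dual is $\Phi^*$. For $z\in\cc^k$ put $v(z)=\sum_iz_iv_i$. The Cauchy--Schwarz inequality gives $\|v(z)\|\leq\|z\|$. For $u\in U(k)$, we write $v(u)$ for the value of $v$ at the first row of $u$.

The random basis is described by a probability measure on $U(k)$. Let $\mu$ be the sum, over $i=1,\dots,k$, of its images under the exchange of rows $1$ and $i$. Then $\Phi(M)=\int v(u)^*Mv(u)\dd\mu(u)$. A Haar distributed basis gives the Haar measure $\mu_\unif$ of mass $k$. We write $\mu=\mu_\ac+\mu_{\mathrm s}$ for the Lebesgue decomposition with respect to $\mu_\unif$.

The class of $x\neq0$ in $\pcd$ is $\hat x$, and when $\hat x$ is given, $x$ is a unit representative. For $A\subset\pcd$ let $\tilde A=\{x\neq0:\hat x\in A\}$. Put
$$F_x(z_1,\dots,z_p)=v(z_p)\cdots v(z_1)x .$$
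The quantum trajectory is the Markov chain on $\pcd$ whose kernel $\Pi$ has the powers
$$\Pi^p(\hat x,A)=\int_{U(k)^p}\one_{\tilde A}(F_x)\,\|F_x\|^2\dd\mu^{\otimes p}.$$
Given a nonzero measure $\varphi$, a chain is \emph{$\varphi$-irreducible} if from every starting point it reaches every set of positive $\varphi$-measure with positive probability.

As in \cite{BLV26}, $\mu$ is \emph{non-singular} if $\mu_\unif(\supp\mu)>0$. This holds whenever $\mu_\ac\neq0$, and in particular if $\mu\ll\mu_\unif$ or $\mu\gg\mu_\unif$. For non-singular $\mu$, the first rows of the elements of $\supp\mu$ form a set of positive measure in the sphere. Therefore:
\begin{enumerate}[label=(N)]
\item a homogeneous polynomial in $z$ and $\bar z$ that vanishes at these rows is zero.
\end{enumerate}

\medskip
Let $\cV=\{v(z):z\in\cc^k\}$. We denote by $\cV^n$ the \emph{set} of products of $n$ elements of $\cV$, with $\cV^0=\{\id\}$, and by $\cV_n$ its linear span. Since $\sum_iv_i^*v_i=\id$, we have $\cV^nx\neq\{0\}$ for all $x\neq0$.

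The channel is \emph{irreducible} if $\cV$ preserves no subspace other than $\{0\}$ and $\cc^d$. It then has a period $m$. There is an orthogonal decomposition $\cc^d=\bigoplus_{j\in\mathbb Z/m\mathbb Z}E_j$ with $\cV E_j\subset E_{j+1}$, and
\begin{equation}\label{eq:A}
\cV_n=\cA:=\bigoplus_j\mathcal L(E_j)\qquad\text{for all large multiples $n$ of $m$},
\end{equation}
see Appendix~\ref{app}. Here $\mathcal L(E)$ is the algebra of endomorphisms of $E$. The channel is \emph{primitive} if it is irreducible and $m=1$. For irreducible $\Phi$ and non-singular $\mu$, the kernel $\Pi$ has exactly one invariant probability measure $\nu_\inv$, by \cite[Theorem~3.1]{BLV26}.

\begin{definition}
The channel is \emph{multiplicatively primitive} \cite{BLV26} if for each $x\neq0$ there is a $p$ with $\cV^px=\cc^d$. We call it \emph{densely primitive} if for each $x\neq0$ there is a $p$ such that $\cV^px$ is dense in $\cc^d$.
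\end{definition}

A \emph{cone} is a closed subset $Z\subset\cc^d$ that is stable under multiplication by complex scalars. It is \emph{invariant} if $\cV Z\subset Z$. Dimensions are complex, and a property holds \emph{generically} if it holds on a nonempty Zariski open set. We put
$$Y_n(x)=\overline{\cV^nx}.$$
By (G1) in Appendix~\ref{app}, for $n\geq1$ this is an irreducible algebraic cone, and its dimension is a lower semicontinuous function of $x$. Clearly $Y_{n+1}(x)=\overline{\cV\,Y_n(x)}$.

\section{Main results}\label{sec:main}

\subsection{The invariant variety}

The first theorem does not involve $\mu$.

\begin{theorem}\label{thm:variety}
Let $\Phi$ be irreducible with period $m$. There is a nonzero invariant cone $C$ that is contained in every nonzero invariant cone. It is algebraic, and its irreducible components are the $m$ cones $C_j=C\cap E_j$. Each $C_j$ spans $E_j$, and
\begin{equation}\label{eq:reach}
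\overline{\cV^px}=C_{j+p}\qquad\text{for all }x\in C_j\setminus\{0\}\text{ and all }p\geq d^2 .
\end{equation}
\end{theorem}

Let $\X_j\subset\pcd$ be the projectivization of $C_j$, and let $\X=\bigcup_j\X_j$. A trajectory that starts in $\X$ stays in $\X$. Let $\sigma_j$ be the normalized volume of $\X_j$. Precisely, $\sigma_j(A)$ is proportional to the Hausdorff measure, in real dimension $2\dim C_j$, of $\tilde A\cap C_j\cap\{\|x\|\leq1\}$. We set $\sigma=\frac1m\sum_j\sigma_j$. If $\X=\pcd$, then $m=1$ and $\sigma=\nu_\unif$.

\subsection{Convergence and regularity}

\begin{theorem}\label{thm:main}
Let $\Phi$ be irreducible with period $m$ and let $\mu$ be non-singular. Then $\X$ is the Zariski closure of $\supp\nu_\inv$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mu_\ac\neq0$, there are $K>0$ and $\gamma<1$ such that, for every probability measure $\nu$ on $\X$ and every $n$,
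$$\Big\|\frac1m\sum_{l=0}^{m-1}\nu\Pi^{n+l}-\nu_\inv\Big\|_\TV\leq K\gamma^n .$$
\item If $\mu\gg\mu_\unif$, the chain on $\X$ is $\sigma$-irreducible and $\nu_\inv\gg\sigma$.
\item If $\mu_\ac\neq0$ and $v(u)$ is invertible for $\mu_{\mathrm s}$-almost every $u$, then $\nu_\inv\ll\sigma$.
\item If $\mu\ll\mu_\unif$ with a density in $L^q$ for some $q>1$, then $\mathrm d\nu_\inv/\mathrm d\sigma\in L^{q'}(\sigma)$ for some $q'>1$.
\end{enumerate}
In particular, $\mu\sim\mu_\unif$ implies $\nu_\inv\sim\sigma$ for every irreducible channel.
\end{theorem}

The invertibility condition in (c) is empty when $\mu\ll\mu_\unif$. Some condition on $\mu_{\mathrm s}$ is needed, by the example in \cite[Section~6.1]{BLV26}. The density in (d) can be unbounded even for $\mu=\mu_\unif$, see Proposition~\ref{prop:explicit}.

\subsection{Irreducibility on the whole space}

\begin{theorem}\label{thm:unif}
Let $\Phi$ be irreducible and $\mu\gg\mu_\unif$. The following are equivalent:
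\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi$ is densely primitive;
\item $\X=\pcd$;
\item $\cV^{d^2}x$ is dense in $\cc^d$ for every $x\neq0$;
\item the chain on $\pcd$ is $\nu_\unif$-irreducible;
\item $\nu_\inv\gg\nu_\unif$;
\item $\nu_\inv$ and $\nu_\unif$ are not mutually singular.
\end{enumerate}
If they hold, the chain is uniformly ergodic on $\pcd$. If in addition $v(u)$ is invertible for $\mu_{\mathrm s}$-almost every $u$, then $\nu_\inv\sim\nu_\unif$.
\end{theorem}

Uniform ergodicity means that $\sup_{\hat x}\|\Pi^n(\hat x,\cdot)-\nu_\inv\|_\TV$ decays exponentially.

\begin{remark}
Theorem~\ref{thm:unif} contains \cite[Theorems~3.5 and~3.6]{BLV26}, and we do not use those theorems. The proof given there tests irreducibility on balls. A set of positive measure can have empty interior, so a further argument is needed. Lemma~\ref{lem:holder} provides it.
\end{remark}

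When $\X\neq\pcd$, the chain may still be irreducible for another measure.

\begin{theorem}\label{thm:phi}
Let $\Phi$ be irreducible and $\mu\ll\mu_\unif$. The chain on $\pcd$ is $\varphi$-irreducible for some $\varphi$ if and only if $\cV^{d-1}\cc^d\subset C$. In that case $\Phi$ is primitive and the chain is uniformly ergodic on $\pcd$. Otherwise, for $\nu_\unif$-almost every $\hat x$, the measures $\Pi^n(\hat x,\cdot)$ and $\nu_\inv$ are mutually singular for all $n$.
\end{theorem}

\subsection{The three notions of primitivity}

\begin{theorem}\label{thm:compare}
In every dimension,
$$\text{multiplicatively primitive}\ \Longrightarrow\ \text{densely primitive}\ \Longrightarrow\ \text{primitive}.$$
For $d\leq3$ the three properties are equivalent. For every $d\geq4$ both converses fail. Moreover, for every $d\geq4$ there is a primitive channel whose trajectory with $\mu=\mu_\unif$ is not $\varphi$-irreducible for any $\varphi$.
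\end{theorem}

The equivalence for $d=2$ is \cite[Proposition~4.3]{BLV26}.

\section{On dense primitivity}\label{sec:dense}

In this section we take Theorem~\ref{thm:variety} for granted and prove the positive part of Theorem~\ref{thm:compare}. The counterexamples are in Sections~\ref{sec:xpl1} and~\ref{sec:xpl2}.

The first implication is trivial. A densely primitive channel preserves no nonzero cone other than $\cc^d$. It is therefore irreducible with $C=\cc^d$, and $m=1$ because $C$ has one component. This is the second implication. Conversely, if $\Phi$ is irreducible and $C=\cc^d$, then \eqref{eq:reach} shows that $\cV^px$ is dense for all $x\neq0$ and $p\geq d^2$. By (G1), $\cV^px$ then contains a nonempty Zariski open set.

\begin{proposition}\label{prop:invertible}
If $\Phi$ is densely primitive and $\cV$ contains an invertible matrix, then $\Phi$ is multiplicatively primitive.
\end{proposition}

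\begin{proof}
Multiplying by an invertible element of $\cV$ shows that $\dim\overline{\cV^n}$ is non-decreasing. Choose $p\geq d^2$ such that it is constant for $n\geq p$. Let $G$ be the set of invertible matrices in $\overline{\cV^p}$, a dense Zariski open subset. For $a\in G$, the irreducible varieties $\overline{\cV^p}a\subset\overline{\cV^{2p}}$ have the same dimension, so they are equal. Hence $Ga=Ga_0$ for all $a,a_0\in G$. Fix $a_0$. The group $H=\{b\in GL_d(\cc):Gb=G\}$ satisfies $Ga_0^{-1}\subset H$ and $a_0H\subset G$.

For $y\neq0$, the orbit $Hy$ contains $Ga_0^{-1}y$, which contains a nonempty Zariski open set. Any two such orbits meet, so $H$ is transitive on $\cc^d\setminus\{0\}$. Thus $G^{-1}y\supset Ha_0^{-1}y=\cc^d\setminus\{0\}$. By continuity, the set $\{a^{-1}y:a\in\cV^p\cap G\}$ is dense. It therefore meets $\cV^px$ for every $x\neq0$, which means that $y\in\cV^{2p}x$.
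\end{proof}

\begin{proposition}\label{prop:three}
For $d\leq3$, every primitive channel is multiplicatively primitive.
\end{proposition}

\begin{proof}
The cone $C$ is irreducible and spans $\cc^d$, so $\dim C\geq2$. Suppose that $C\neq\cc^d$. Then $d=3$, $\dim C=2$, and $C$ contains no plane. For $x\in C\setminus\{0\}$, the subspace $\cV x\subset C$ is thus a line. By induction every $\cV^nx$ is a line, contrary to \eqref{eq:reach}. So $\Phi$ is densely primitive.

By Proposition~\ref{prop:invertible} we may assume that all elements of $\cV$ are singular. A linear space of matrices of rank at most one has a common kernel of codimension at most one or a common range of dimension at most one. Irreducibility excludes both. Hence $d=3$, and $v(z)$ generically has rank two.

The adjugate of $v(z)$ is then a matrix of quadratic forms of rank one. By unique factorization it equals $\kappa(z)\lambda(z)^T$, where $\kappa$ and $\lambda$ are homogeneous polynomial vectors whose degrees add up to $2$. We have $v(z)\kappa(z)=0$ and $\lambda(z)^Tv(z)=0$. By irreducibility, neither $\kappa$ nor $\lambda$ takes its values in a fixed line. So both are linear maps of rank at least two. The matrix $v(z)$ has rank two exactly when $z\notin\ker\kappa\cup\ker\lambda$, and its range is then $\{y:\lambda(z)^Ty=0\}$. Both kernels have codimension at least two, so
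\begin{enumerate}[label=($*$)]
\item every subspace of $\cc^k$ of codimension at most one contains a $z$ with $\rank v(z)=2$.
\end{enumerate}
Applying this to $\{z:\lambda(z)^Ty=0\}$, we see that every $y\in\cc^3$ is in the range of an element of $\cV$ of rank two.

Fix $x\neq0$ and a nonempty Zariski open set $O\subset\cV^9x$. We claim that $\cV O\cap L$ is dense in $L$ for every plane $L=\ker\theta$, where $\theta$ is a linear form. This is clear if $L$ is the range of an element of $\cV$. Otherwise, by ($*$), the bilinear form $\theta(v(z)x')$ on $\cc^k\times\cc^3$ has rank at least two. Its zero set $Q$ is then an irreducible quadric. The map $(z,x')\mapsto v(z)x'$ sends $Q$ onto $L$, since every vector is in some range. The Zariski open set $Q\cap(\cc^k\times O)$ contains $\{0\}\times O$, so it is dense in $Q$. The claim follows.

Now let $y\neq0$, and take $a\in\cV$ of rank two with $y\in\ran a$. The claim, applied to the plane $L=a^{-1}(\cc y)$, gives $y'\in\cV O\cap L$ with $ay'\neq0$. Hence $y\in\cV^2O\subset\cV^{11}x$.
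\end{proof}

\begin{remark}
Dense primitivity can be tested at a single vector. Let $\Phi$ be irreducible, and let $w\in\cV^N$ have a simple eigenvalue whose modulus exceeds that of all the others. Such a $w$ exists by Lemma~\ref{lem:prox}. Its dominant eigenvector $\xi$ lies in $C$, because $C$ is invariant and spans $\cc^d$. By \eqref{eq:reach}, $\Phi$ is densely primitive if and only if the Jacobian of $F_\xi$, with $p=d^2$, has generic rank $d$.
\end{remark}

\section{Proof of the main results}\label{sec:proofs}

Throughout this section $\Phi$ is irreducible with period $m$.

\subsection{The variety: Proof of Theorem~\ref{thm:variety}}

We first find an attracting point. The argument uses the linearity of $\cV$ in an essential way.

\begin{lemma}\label{lem:prox}
There are a multiple $N$ of $m$ and $w\in\cV^N$ such that $w^t$ converges, as $t\to\infty$, to a projector $|\xi\rangle\langle\eta|$ of rank one.
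\end{lemma}

\begin{proof}
Let $T\subset\cA$ be the closure of $\bigcup_{n\geq1}\cV^{mn}$. It is a semigroup. Choose $s\in T\setminus\{0\}$ of minimal rank, and a multiple $n$ of $m$ with $\cV_n=\cA$. Consider the multilinear map
$$\beta(a_1,\dots,a_n)=s\,a_n\cdots a_1s,\qquad a_i\in\cV .$$
Its values are in $T$. By minimality, each nonzero value induces an isomorphism from $\cc^d/\ker s$ onto $\ran s$. For two such isomorphisms $b,b'$, some combination $b-tb'$ with $t\in\cc$ is singular. When all variables but one are fixed, the values of $\beta$ form a linear space, which therefore has dimension at most one.

It follows that the line $\cc\beta$ is locally constant on the connected open set $\{\beta\neq0\}$. So the values of $\beta$ span at most a line. But they span $s\cA s$, which has dimension $\sum_j(\rank s|_{E_j})^2$. Hence $s$ has rank one.

Since $s^*\in\cA=\cV_n$, there is an $a\in\cV^n$ with $\tr(as)\neq0$. The matrix $as\in T$ has a single nonzero eigenvalue, which is simple. An element of $\bigcup_{n\geq1}\cV^{mn}$ close to $as$ has a simple dominant eigenvalue. Dividing by this eigenvalue gives $w$.
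\end{proof}

The projector $|\xi\rangle\langle\eta|$ belongs to $\cA$, so we may label the spaces $E_j$ in such a way that $\xi,\eta\in E_0$. We will use the following observation: a cone that is stable under $w$ and is not orthogonal to $\eta$ contains $\xi$.

\medskip
\emph{Construction of $C$.} Since $w\xi=\xi$, the irreducible cones $Y_{tN}(\xi)$ increase with $t$. They are therefore equal, for large $t$, to some irreducible cone $C_0\subset E_0$. Put $C_n=\overline{\cV^nC_0}\subset E_n$. These are nonzero irreducible cones, with $C_{n+1}=\overline{\cV C_n}$ and $C_{n+N}=C_n$, and $Y_n(\xi)=C_n$ for large $n$.

The span of $C_n$ is stable under $\cV_{tN}$ for all $t$, so it equals $E_n$ by \eqref{eq:A}. In particular $C_m$ is not orthogonal to $\eta$. As it is stable under $\cV^N$, it contains $\xi$, and hence $C_0$. Therefore
$$C_0\subset C_m\subset C_{2m}\subset\dots\subset C_N=C_0 .$$
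So $C_n$ depends only on $n$ modulo $m$, and $C=\bigcup_jC_j$ is an invariant algebraic cone with components $C_j$. Any nonzero invariant cone spans $\cc^d$ by irreducibility. It thus contains $\xi$, and hence $C$.

It remains to prove \eqref{eq:reach}. We begin with an estimate that gives no bound on the number of steps.

\begin{lemma}\label{lem:eventual}
There is an $n_0$ such that $\dim Y_n(x)\geq\dim C_{j+n}$ for all $j$, all $x\in E_j\setminus\{0\}$ and all $n\geq n_0$.
\end{lemma}

\begin{proof}
Choose $n_1$ with $Y_n(\xi)=C_n$ for $n\geq n_1$. By semicontinuity, $\xi$ has an open neighborhood $U$, stable under nonzero scalars, such that
$$\dim Y_n(y)\geq\dim C_n\qquad\text{for }y\in U\text{ and }n_1\leq n<n_1+N .$$
Fix $j$. By \eqref{eq:A} there is an $l\equiv-j\pmod m$ such that $\cV^lx$ spans $E_0$ for every $x\in E_j\setminus\{0\}$. For each such $x$, some $a\in\cV^l$ has $\langle\eta,ax\rangle\neq0$. Then $w^tax'\in U$ for all large $t$, uniformly for $x'$ near $x$. By compactness of the unit sphere, there is a $t_0$ such that $\cV^{l+tN}x$ meets $U$ for all $t\geq t_0$ and all $x\in E_j\setminus\{0\}$.

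If $y$ is a point of this intersection, then $Y_{l+tN+n}(x)\supset Y_n(y)$. Every large integer has the form $l+tN+n$ with $t\geq t_0$ and $n_1\leq n<n_1+N$, and $j+l+tN+n\equiv n\pmod m$. The lemma follows.
\end{proof}

The next lemma is the source of the bound $d^2$. Let $r_n\geq1$ be the maximal rank in $\cV^n$, which is the rank of a generic product. Put
$$r=\min_nr_n,\qquad h=d-r,\qquad g=dr,\qquad\text{so that}\quad g+h=d+r(d-1)\leq d^2 .$$

\begin{lemma}\label{lem:wielandt}
Let $i\geq0$. For generic $a_1,\dots,a_{h+i}\in\cV$, the products
$$B_0=a_h\cdots a_1,\qquad B_1=a_{h+i}\cdots a_1,\qquad B=a_{h+i}\cdots a_{i+1}$$
satisfy $\ran B=\ran B_1$ and $\overline{\cV^gB_1}=\overline{\cV^{g+i}B_0}$.
\end{lemma}

\begin{proof}
The Frobenius rank inequality, applied to a generic product of length $n+2$, gives $r_n-r_{n+1}\geq r_{n+1}-r_{n+2}\geq0$. So the sequence $(r_n)$ starts at $d$ and decreases strictly until it becomes constant. Hence $r_n=r$ for $n\geq h$. Consequently a generic product of length at least $h$ has the same range as the product of its $h$ leftmost factors. This is the first assertion.

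For a matrix $M$ put $\delta_n(M)=\dim\overline{\cV^nM}$. This number depends only on $\ran M$, because two matrices with the same range differ by an invertible right factor. Let $\delta_n$ be its value for a generic product $M$ of length $h$. By the previous paragraph, $\delta_n$ is also its value for a generic product of any greater length. We have $\delta_0=0$ and $\delta_n\leq dr$.

Take a long generic sequence $(a_l)$ in $\cV$. For $h\leq s\leq t$ define the subspace
$$R_{s,t}=\sum_{l=s+1}^ta_t\cdots a_{l+1}\,\cV\,a_{l-1}\cdots a_1\subset M_d(\cc).$$
It is the image of the differential of $(b_{s+1},\dots,b_t)\mapsto b_t\cdots b_{s+1}a_s\cdots a_1$ at $(a_{s+1},\dots,a_t)$. By (G1), $\dim R_{s,t}=\delta_{t-s}$. Moreover
$$R_{s+1,t}\subset R_{s,t}\quad(s<t),\qquad R_{s,t+1}=a_{t+1}R_{s,t}+\cV\,a_t\cdots a_1 .$$
The inclusion gives $\delta_n\leq\delta_{n+1}$. Suppose $\delta_n=\delta_{n+1}$, and take $t-s=n+1$. Then $R_{s+1,t}=R_{s,t}$, so the recursion gives $R_{s+1,t+1}=R_{s,t+1}$, that is, $\delta_{n+1}=\delta_{n+2}$. Thus $(\delta_n)$ increases strictly until it becomes constant, and $\delta_n=\delta_g$ for $n\geq g$.

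Finally, $\overline{\cV^gB_1}\subset\overline{\cV^{g+i}B_0}$. These irreducible varieties have dimensions $\delta_g$ and $\delta_{g+i}$, so they coincide.
\end{proof}

\begin{proof}[Proof of \eqref{eq:reach}]
Let $x\in C_j\setminus\{0\}$. Apply Lemma~\ref{lem:wielandt} with $i=n_0$. Generically we also have $Bx\neq0$. Write $Bx=B_1x'$. Since $Bx\in E_{j+h}$, we may replace $x'$ by its component in $E_{j-i}$. Then $B_0x'$ is a nonzero vector of $E_{j-i+h}$. Evaluating the identity of Lemma~\ref{lem:wielandt} at $x'$ gives $Y_g(Bx)=Y_{g+i}(B_0x')$. By Lemma~\ref{lem:eventual}, this cone has dimension at least $\dim C_{j+g+h}$. On the other hand,
$$Y_g(Bx)\subset Y_{g+h}(x)\subset C_{j+g+h},$$
and the last cone is irreducible. So $Y_{g+h}(x)=C_{j+g+h}$, and therefore $Y_p(x)=C_{j+p}$ for all $p\geq g+h$.
\end{proof}

\begin{remark}
For a stochastic matrix $S$, consider the channel with Kraus operators $S_{ij}^{1/2}|e_j\rangle\langle e_i|$. The set $\cV^ne_i$ is the span of the $e_j$ with $(S^n)_{ij}>0$. Wielandt's extremal matrix \cite{Wie50} therefore shows that $d^2$ in \eqref{eq:reach} cannot be replaced by a number smaller than $(d-1)^2+1$. We do not determine the exact value.

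Lemma~\ref{lem:wielandt} also gives the linear form of Wielandt's inequality. Let $\Phi$ be primitive and let $i$ be large. Taking spans gives $\cV_gB_1=M_d(\cc)B_0\supset M_d(\cc)B_1$. Hence $\cV_gB=M_d(\cc)B$ for generic products $B$ of length $h$. These have no common kernel, so $\cV_{g+h}=M_d(\cc)$, and thus $\cV_n=M_d(\cc)$ for all $n\geq d^2$. For this linear problem, bounds of order $d^4$ and $d^2\log d$ were proved in \cite{SPWC10} and \cite{MS19}, and the quadratic bound $d^2+2d-4$ is due to Shitov \cite{Shi23}.
\end{remark}

\subsection{Convergence and regularity: Proof of Theorem~\ref{thm:main}}

We need two lemmas. The first compares the law of the chain with the volume, uniformly in the starting point. For $p\geq d^2$, $\hat x\in\X_j$ and a Borel set $A\subset\X_{j+p}$, put
$$\theta^p_x(A)=\mu_\unif^{\otimes p}\big(F_x\in\tilde A\big).$$

\begin{lemma}\label{lem:holder}
Fix $p\geq d^2$. If $\sigma(A)>0$, then $\theta_x^p(A)>0$. Moreover, there are $K>0$ and $\alpha\in(0,1)$, independent of $j$, $\hat x$ and $A$, such that $\theta^p_x(A)\leq K\sigma(A)^\alpha$.
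\end{lemma}

\begin{proof}
Let $\mathbb B$ be the product of $p$ unit balls of $\cc^k$. The first row of a Haar unitary is uniform on the sphere, and the set $S=\{z:F_x(z)\in\tilde A\}$ is stable under rescaling of each of the $p$ variables. So $\theta^p_x(A)$ is a constant multiple of $\Leb(S\cap\mathbb B)$. By \eqref{eq:reach}, $F_x$ has dense image in $C_{j+p}$. The first assertion follows from (G2).

Let $D=\dim C_{j+p}$. For a set $I$ of $D$ coordinates among the $kp$, let $\partial_IF_x$ be the corresponding $d\times D$ Jacobian matrix, and put
$$J_I(x,z)=\det\big(\partial_IF_x(z)^*\,\partial_IF_x(z)\big).$$
This is a real polynomial of degree at most $2dp$ in $z$. By (G1), for each $x$ some $J_I(x,\cdot)$ is nonzero. By compactness of $\X_j$, there is a $c>0$ such that for each $\hat x\in\X_j$ we can choose $I$ with $\max_{\mathbb B}J_I(x,\cdot)\geq c$. The Remez inequality (R) gives
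$$\Leb\big(\mathbb B\cap\{J_I\leq\varepsilon\}\big)\leq K_1\varepsilon^{1/(2dp)}\qquad(\varepsilon>0).$$

Now fix the coordinates outside $I$. Then $J_I$ is the real Jacobian of $F_x$ as a function of the remaining $D$ coordinates. A point where $J_I>0$ is isolated in its fiber, so by (G3) each fiber has at most $p^D$ such points. Also $\|F_x\|\leq1$ on $\mathbb B$. Applying the area formula and then integrating over the fixed coordinates, we get
$$\varepsilon\,\Leb\big(S\cap\mathbb B\cap\{J_I>\varepsilon\}\big)\leq\int_{S\cap\mathbb B}J_I\leq K_2\,\sigma(A).$$
The constants do not depend on $\hat x$ or $A$. Add the two bounds and take $\varepsilon=\sigma(A)^{1/2}$, or let $\varepsilon\to0$ if $\sigma(A)=0$.
\end{proof}

The second lemma excludes hidden periodicity. Its proof is the purification argument of \cite{BLV26}, applied to blocks of $l$ steps.

\begin{lemma}\label{lem:powers}
Let $\mu$ be non-singular and let $l$ be a multiple of $m$. Then $\Pi^l$ has exactly one invariant probability measure on $\mathrm P(E_j)$.
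\end{lemma}

\begin{proof}
We apply (U) to the image of $\mu^{\otimes l}$ under the map $(u_1,\dots,u_l)\mapsto v(u_l)\cdots v(u_1)|_{E_j}$. By (N), the support of this measure spans $\cV_l|_{E_j}$. By \eqref{eq:A}, it preserves no proper nonzero subspace of $E_j$.

Let $n$ be a multiple of $l$ with $\cV_n=\cA$. Let $\pi$ be an orthogonal projector in $E_j$ such that $\pi a^*a\pi\in\cc\pi$ for $\mu^{\otimes n}$-almost every product $a=v(u_n)\cdots v(u_1)$. By continuity, and by (N) in each variable, this holds for all $a\in\cV^n$. Polarizing in each variable gives $\pi b^*a\pi\in\cc\pi$ for all $a,b\in\cV^n$, and hence for all $a,b\in\cA$. So $\rank\pi\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The kernel $\Pi$ preserves continuous functions, and the chain cannot leave the compact set $\X$. So $\X$ carries an invariant probability measure, which must be $\nu_\inv$. The cone over $\supp\nu_\inv$ is stable under $v(u)$ for $u\in\supp\mu$, and so is its Zariski closure $Z$. If a homogeneous polynomial $P$ vanishes on $Z$ and $x\in Z$, then $z\mapsto P(v(z)x)$ is zero by (N). So $Z$ is invariant, and $Z=C$ by minimality.

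\medskip
(a) Let $p\geq d^2$ be a multiple of $m$, and let $f=\min(1,\mathrm d\mu_\ac/\mathrm d\mu_\unif)$. For $\hat x\in\X_j$ and $A\subset\X_j$ put
$$T(\hat x,A)=\int\one_{\tilde A}(F_x)\,\|F_x\|^2\dd(f\mu_\unif)^{\otimes p}.$$
Then $T(\hat x,A)\leq\Pi^p(\hat x,A)$ and $T(\hat x,A)\leq\theta_x^p(A)$. The multilinear map $F_x$ is nonzero, so it is nonzero almost everywhere. Hence $T(\hat x,\X_j)$ is positive. It is continuous in $\hat x$, so it is at least some $c>0$. By Lemma~\ref{lem:holder},
$$\Pi^p(\hat x,A)\leq1-T(\hat x,\X_j\setminus A)\leq1-c+K\sigma(A)^\alpha .$$
Thus $\Pi^p$ satisfies Doeblin's condition on $\X_j$. By (D) there is a multiple $l$ of $p$ such that $\Pi^{ln}(\hat x,\cdot)$ converges in total variation, uniformly and exponentially fast, to a $\Pi^l$-invariant probability measure. We may use the same $l$ for all $j$. By Lemma~\ref{lem:powers}, the limit is a measure $\nu_j$ that does not depend on $\hat x\in\X_j$, and $\nu_j\Pi=\nu_{j+1}$. Hence $\nu_\inv=\frac1m\sum_j\nu_j$. Since $\Pi$ contracts total variation, $\|\Pi^n(\hat x,\cdot)-\nu_{j+n}\|_\TV\leq K'\gamma^n$ for some $K'>0$ and $\gamma<1$ and all $\hat x\in\X_j$. Averaging over $m$ consecutive times and over $\hat x$ gives (a).

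\medskip
(b) Let $\hat x\in\X_j$ and $\sigma(A)>0$. Choose $p\geq d^2$ with $\sigma(A\cap\X_{j+p})>0$. By Lemma~\ref{lem:holder}, the event $\{F_x\in\tilde A\}$ has positive measure for $\mu_\unif^{\otimes p}$, and hence for $\mu^{\otimes p}$. On this event $F_x\neq0$, so $\Pi^p(\hat x,A)>0$. This is $\sigma$-irreducibility. It also gives $\nu_\inv(A)=\sum_{p\geq1}2^{-p}\nu_\inv\Pi^p(A)>0$.

\medskip
(c) Let $A\subset\X_{j+1}$ be $\sigma$-null, and put $A_u=\{\hat x\in\X_j:v(u)x\in\tilde A\}$. The map $(z,x)\mapsto v(z)x$ from $\cc^k\times C_j$ to $C_{j+1}$ has dense image. By (G2) and Fubini's theorem, $\sigma(A_u)=0$ for $\mu_\unif$-almost every $u$.

The same is true for every $u$ such that $v(u)$ is invertible. Indeed, the existence of such a $u$ forces $\dim C_i\leq\dim C_{i+1}$ for all $i$. These dimensions are then all equal, so $v(u)$ maps $C_j$ isomorphically onto $C_{j+1}$.

Thus $\sigma(A_u)=0$ for $\mu$-almost every $u$, and $\sigma\Pi(A)=0$. We have shown that $\sigma\Pi\ll\sigma$, so $\sigma\Pi^n\ll\sigma$ for all $n$. Part (a) with $\nu=\sigma$ gives $\nu_\inv\ll\sigma$.

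\medskip
(d) Take $p=d^2$. H\"older's inequality and Lemma~\ref{lem:holder} give $\Pi^p(\hat x,A)\leq K'\sigma(A)^\beta$ for all $\hat x\in\X$, where $\beta=\alpha(1-1/q)$. By invariance, $\nu_\inv(A)\leq K'\sigma(A)^\beta$. Apply this to the set $A_t$ where the density exceeds $t$. Since $t\sigma(A_t)\leq\nu_\inv(A_t)$, we get $\sigma(A_t)\leq(K'/t)^{1/(1-\beta)}$. So the density is in $L^{q'}$ for every $q'<1/(1-\beta)$.
\end{proof}

\subsection{Irreducibility: Proof of Theorems~\ref{thm:unif} and~\ref{thm:phi}}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
The equivalence of (i), (ii) and (iii) was noted at the start of Section~\ref{sec:dense}. If (ii) holds, then $m=1$ and $\sigma=\nu_\unif$. Theorem~\ref{thm:main} then gives (iv), (v), (vi) and the two final assertions. If (ii) fails, then $\X$ is a $\nu_\unif$-null set which carries $\nu_\inv$ and which the chain cannot leave. So (iv), (v) and (vi) fail.
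\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
The sets $W_n=\overline{\cV^n\cc^d}$ are nonzero irreducible invariant cones. They decrease, and $W_{n+1}=\overline{\cV W_n}$. So their dimension drops at each step until they become constant, which happens by $n=d-1$.

Suppose that $W_{d-1}\subset C$. Then $C=W_{d-1}$ is irreducible, so $m=1$. Every trajectory is in $\X$ after $d-1$ steps. By Theorem~\ref{thm:main}(a), the chain is uniformly ergodic on $\pcd$, and hence $\nu_\inv$-irreducible.

Suppose that $W_{d-1}\not\subset C$. Then no $W_n$ is contained in $C$. So for each $n$, the set $\{(z_1,\dots,z_n,x):F_x(z)\in C\}$ is a proper algebraic subset of $(\cc^k)^n\times\cc^d$. Since $\mu\ll\mu_\unif$, Fubini's theorem shows that for $\nu_\unif$-almost every $\hat x$ we have $\Pi^n(\hat x,\X)=0$ for all $n$. This gives the mutual singularity. If the chain were $\varphi$-irreducible, it would also give $\varphi(\X)=0$. But the chain cannot leave $\X$, so the complement of $\X$ would be $\varphi$-null as well, which is impossible.
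\end{proof}

\section{Examples}\label{sec:xpl}

\subsection{Primitive channels that are not densely primitive}\label{sec:xpl1}

For each $d\geq4$ we give a primitive channel that preserves a quadric cone, and for which $\cV$ contains an invertible matrix. Then $C\neq\cc^d=\cV^{d-1}\cc^d$. So the channel is not densely primitive. By Theorem~\ref{thm:phi}, its trajectory with $\mu=\mu_\unif$ is not $\varphi$-irreducible for any $\varphi$.

\subsubsection{Dimension $4$}
On $\cc^2\otimes\cc^2$, take the four Kraus operators $\frac12\mathsf F(\tau\otimes\id)$, where $\mathsf F$ exchanges the two factors and $\tau$ runs over the identity and the Pauli matrices. Then $\cV^2=\{a\otimes b:a,b\in M_2(\cc)\}$ spans $M_4(\cc)$, so the channel is primitive. The cone of product vectors is invariant.

\subsubsection{Dimension $d\geq5$}
Let $b$ be a nondegenerate symmetric bilinear form on $\cc^d$. Its Lie algebra $\mathfrak{so}(b)$ is simple. Take a basis $e,f$ of a totally isotropic plane and put $wx=b(f,x)e-b(e,x)f$. Then $w$ is a nonzero element of $\mathfrak{so}(b)$, and $b(x,wx)=b(wx,wx)=0$. So every matrix $\alpha\id+\beta w$ preserves the cone $Z=\{x:b(x,x)=0\}$.

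Fix a maximal torus of $SO(b)$. The conjugates of $w$ under $SO(b)$ form an irreducible variety, which spans $\mathfrak{so}(b)$ by simplicity. After a conjugation, we may therefore assume that $w$ has a nonzero component in every root space. Choose $a$ in the torus at which the roots take pairwise distinct values, all different from $1$. The space $\mathcal W=\cc a+\cc wa$ preserves $Z$.

With $w_i=a^iwa^{-i}$, the products of $n$ elements of $\mathcal W$ are the matrices
$$(\alpha_0\id+\beta_0w_0)\cdots(\alpha_{n-1}\id+\beta_{n-1}w_{n-1})\,a^n .$$
By the Vandermonde determinant, the span of any $d^2$ consecutive $w_i$ contains all the root vectors. The root vectors generate $\mathfrak{so}(b)$, so by Burnside's theorem they generate $M_d(\cc)$ as an associative algebra. Hence the products above span $M_d(\cc)$ for large $n$.

The Perron--Frobenius theorem \cite{EHK78} now gives $\varrho>0$ and a positive definite $G$ with $a^*Ga+(wa)^*G\,wa=\varrho G$. The operators
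$$v_1=\varrho^{-1/2}G^{1/2}aG^{-1/2},\qquad v_2=\varrho^{-1/2}G^{1/2}waG^{-1/2}$$
define a primitive channel that preserves $G^{1/2}Z$, and $v_1$ is invertible.

\subsection{Densely primitive channels that are not multiplicatively primitive}\label{sec:xpl2}

Let $d\geq4$, and take the Kraus operators
$$\tfrac12\big(|e_1\rangle\langle e_4|+|e_3\rangle\langle e_1|\big),\qquad\tfrac12|e_2\rangle\langle e_4|,\qquad c_j|e_i\rangle\langle e_j|\quad(4\leq i\leq d,\ 1\leq j\leq d).$$
Here $(d-3)c_j^2$ equals $\frac34$ for $j=1$, $\frac12$ for $j=4$, and $1$ otherwise, so that $\Phi(\id)=\id$. For $x\neq0$,
$$\cV x=\{(sx_4,\ tx_4,\ sx_1,\ y_4,\dots,y_d):s,t,y_4,\dots,y_d\in\cc\}.$$
Thus $\cV x$ contains $e_4$, and $\cV^2x$ contains $ce_1+e_4$ for every $c\in\cc$. It follows that $\cV^3x$ contains every vector with nonzero first coordinate. So the channel is densely primitive.

On the other hand, $tx_4=1$ and $sx_4=0$ force $sx_1=0$. So $e_2+e_3$ is not in the range of any element of $\cV$, and the channel is not multiplicatively primitive. This completes the proof of Theorem~\ref{thm:compare}. All elements of $\cV$ are singular, so neither assumption on the channel in \cite[Theorem~3.6]{BLV26} holds. Nevertheless $\nu_\inv\sim\nu_\unif$ whenever $\mu\sim\mu_\unif$.

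\subsection{An explicit invariant density}

Let $d=3n$. Let $P$ be an orthogonal projector of rank $2n$ and $Q=\id-P$. Consider the channel
$$\Phi^*(\rho)=\tr(Q\rho)\,\frac P{4n}+\Big(\tr(P\rho)+\frac12\tr(Q\rho)\Big)\frac Qn .$$
It is primitive, because ${\Phi^*}^2(\rho)$ is positive definite for every state $\rho$.

\begin{proposition}\label{prop:explicit}
For this channel and $\mu=\mu_\unif$,
$$\frac{\mathrm d\nu_\inv}{\mathrm d\nu_\unif}(\hat x)=\frac{c_n}{s^n(1+s)^{2n+1}},\qquad s=\|Px\|^2,$$
where $c_n$ is a normalizing constant and $c_1=4/3$. This density is in $L^q(\nu_\unif)$ if and only if $q<2$.
\end{proposition}

The proof rests on an identity between beta and gamma laws, of the kind used for random continued fractions in \cite{CL91,ALP08}.

\begin{proof}
Under $\nu_\unif$, the variable $s$ has the beta law with parameters $(2n,n)$. This gives the last assertion. It also shows that under the proposed measure $\nu$, the law of $s$ is proportional to
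$$\omega(\mathrm ds)=s^{n-1}(1-s)^{n-1}(1+s)^{-2n-1}\dd s .$$
If $z$ is a standard complex Gaussian vector, then $y=v(z)x$ is Gaussian with covariance $\Phi^*(|x\rangle\langle x|)$. Polar coordinates give $\Pi f(\hat x)=\mathbb E[\|y\|^2f(\hat y)]$, as in \cite[Lemma~5.6]{BLV26}. Here
$$\|Py\|^2=\frac{1-s}{4n}\,\Gamma_{2n},\qquad\|Qy\|^2=\frac{1+s}{2n}\,\Gamma_n,$$
where $\Gamma_{2n}$ and $\Gamma_n$ are independent gamma variables of the indicated shapes.

Both $\nu$ and $\nu\Pi$ are invariant under $U(2n)\times U(n)$ and are carried by $\{0<s<1\}$. By uniqueness of the Mellin transform, it suffices to compare them on the functions $f_t=s^t(1-s)^{1-t}$ with $t\in\mathrm i\mathbb R$. We have
$$\Pi f_t=\mathbb E\big[\|Py\|^{2t}\|Qy\|^{2-2t}\big]=\frac{2^{-t}}{2n}\,\frac{\Gamma(2n+t)\,\Gamma(n+1-t)}{\Gamma(2n)\,\Gamma(n)}\,(1-s)^t(1+s)^{1-t}.$$
The substitution $\tau=2s/(1+s)$ turns $(1+s)\,\omega(\mathrm ds)$ into $2^{-n}\tau^{n-1}(1-\tau)^{n-1}\dd\tau$. Therefore
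$$\int f_t\dd\omega=2^{-n-t}\,\frac{\Gamma(n+t)\,\Gamma(n+1-t)}{\Gamma(2n+1)},\qquad\int(1-s)^t(1+s)^{1-t}\dd\omega=2^{-n}\,\frac{\Gamma(n)\,\Gamma(n+t)}{\Gamma(2n+t)} .$$
Hence $\int\Pi f_t\dd\omega=\int f_t\dd\omega$. So $\nu$ is invariant, and $\nu=\nu_\inv$ by uniqueness. For $n=1$, the normalization reads $2c_1\int_0^1(1+s)^{-3}\dd s=1$.
\end{proof}

\appendix
\section{Known results used in the proofs}\label{app}

\subsection{The cyclic decomposition}
Let $\Phi$ be irreducible with period $m$. The Perron--Frobenius theory of \cite{EHK78} gives the spaces $E_j$, with orthogonal projectors $P_j$, and states $\rho_j$ with support $E_j$, such that $\Phi^{mn}(M)\to\sum_j\tr(\rho_jM)P_j$. The Choi matrix of the limit has rank $\dim\cA$, and that of $\Phi^{mn}$ has rank $\dim\cV_{mn}$. Since rank is lower semicontinuous and $\cV_{mn}\subset\cA$, we obtain \eqref{eq:A}. See also \cite[Appendix~B]{BLV26}.

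\subsection{Polynomial maps}
For (G1) and (G2) see \cite{Mum76}.
\begin{enumerate}[label=(G\arabic*)]
\item The image of an irreducible complex variety under a polynomial map $F$ has the same closure in the Euclidean and Zariski topologies. This closure is irreducible, and the image contains a nonempty Zariski open subset of it. If the domain is a vector space, the dimension of the closure is the maximal rank of $\mathrm dF$, which is attained generically. So if $F$ depends polynomially on a parameter, this dimension is lower semicontinuous in the parameter and is generically maximal.
\item Let $F:Z\to Z'$ be a polynomial map with dense image between irreducible affine varieties. After removing proper subvarieties, $F$ is a surjective submersion between manifolds. By Fubini's theorem, a Borel set $A\subset Z'$ therefore has zero volume if and only if $F^{-1}(A)$ has zero volume.
\item A system of polynomial equations of degree at most $p$ in $D$ variables has at most $p^D$ isolated solutions. This is B\'ezout's inequality, see \cite[Section~12.3]{Ful98}.
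\end{enumerate}
\begin{enumerate}[label=(R)]
\item Let $J$ be a nonzero real polynomial of degree at most $e$, and let $\mathbb B\subset\mathbb R^n$ be a convex body. Then $\Leb\{z\in\mathbb B:|J(z)|\leq\varepsilon\max_{\mathbb B}|J|\}\leq4n\varepsilon^{1/e}\Leb(\mathbb B)$ for all $\varepsilon>0$, see \cite{BG73}.
\end{enumerate}

\subsection{Markov kernels}
\begin{enumerate}[label=(D)]
\item Let $\mathsf P$ be a Markov kernel. Assume Doeblin's condition: for some probability measure $\varphi$ and some $\varepsilon>0$, the inequality $\varphi(A)\leq\varepsilon$ implies $\mathsf P(x,A)\leq1-\varepsilon$ for all $x$. Then there is an $l\geq1$ such that $\mathsf P^{ln}(x,\cdot)$ converges in total variation, exponentially fast and uniformly in $x$, to a $\mathsf P^l$-invariant probability measure that may depend on $x$. See \cite[Chapter~V, \S5]{Doo53}.
\end{enumerate}
\begin{enumerate}[label=(U)]
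\item Let $E$ be a finite-dimensional Hilbert space and $\kappa$ a measure on $\mathcal L(E)$ with $\int a^*a\dd\kappa=\id$. Assume that $\supp\kappa$ preserves no proper nonzero subspace. Assume also that an orthogonal projector $\pi$ has rank at most one whenever $\pi a_1^*\cdots a_n^*a_n\cdots a_1\pi\in\cc\pi$ holds $\kappa^{\otimes n}$-almost everywhere for every $n$. Then the kernel $\int\one_{\tilde A}(ax)\|ax\|^2\dd\kappa(a)$ on $\mathrm P(E)$ has exactly one invariant probability measure. See \cite[Theorem~1.1]{BFPP19}.
\end{enumerate}

\end{document}
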